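# A short proof of refined wave breaking for the generalized Fornberg–Whitham equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saut and Wang showed that steep solutions of $u_t+uu_x=(1-\partial_x^2)^{(\alpha-1)/2}u_x$, $\alpha<0$, break at one point, form a $C^{1/3}$ cusp, and converge to a self-similar Burgers profile. We give a short proof, under weaker hypotheses, with no stability analysis in self-similar variables. We regard $x$ as a function of $u$ and show that $\partial_u^3x$ is almost conserved along the steep characteristics. The cusp and the profile then both follow from Taylor's formula.

## 1. Introduction

Fix $\alpha<0$ and consider
$$u_t+uu_x=K_\alpha u_x,\qquad K_\alpha=(1-\partial_x^2)^{(\alpha-1)/2},\qquad u(\cdot,-\varepsilon)=u_0. \tag{1}$$
The case $\alpha=-1$ is the Fornberg–Whitham equation.

### Known results

Riccati inequalities for the extreme slopes go back to Seliger [Se] and Constantin–Escher [CE]. Wave breaking for (1) is proved in [SSWZ], and Botelho, Nguyen and Roy [BNR] give a short proof of a general breaking criterion. These arguments do not give the shape of the singularity.

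The shape was found, for all $\alpha<0$, by Saut and Wang [SW, Theorem 2.1]. They use the modulated self-similar method of Buckmaster, Shkoller and Vicol [BSV], following Yang's work on the Burgers–Hilbert equation [Y]. Oh and Pasqualotto [OP] use that method for $0\le\alpha<1$. Kim, Kwon and Shim [KKS] recently built a general framework that recovers the $C^{1/3}$ cusp for $\alpha=-1$, again by a modulated self-similar bootstrap. I know of no proof of the Saut–Wang theorem by another method.

### The theorem

For $\nu>0$ define the Burgers profile $\overline U_\nu(X)$ by
$$-X=\overline U_\nu+\tfrac\nu6\,\overline U_\nu^{\,3},$$
and put $\overline U=\overline U_6$. Then $\overline U_\nu(X)=(\nu/6)^{-1/2}\,\overline U((\nu/6)^{1/2}X)$.

For a solution $u$, let $\lambda(t)=-1/\min_xu_x(x,t)$. When this minimum is attained at a single point $\xi(t)$, put
$$\kappa(t)=u(\xi(t),t),\qquad s=-\log\lambda,\qquad X=\frac{x-\xi}{\lambda^{3/2}},\qquad U(X,s)=\frac{u-\kappa}{\lambda^{1/2}}. \tag{2}$$
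These are the self-similar variables of [SW]; see Section 4. We write $\|\cdot\|_\ell$ for the norm of $L^\ell(\mathbb R)$.

**Theorem 1.** *Let $\alpha<0$ and $M\ge1$, and let $\varepsilon>0$ be small enough in terms of $\alpha$ and $M$. Suppose that $u_0(x)=\kappa_0+\varepsilon^{1/2}U_0(\varepsilon^{-3/2}x)$ belongs to $H^5(\mathbb R)$ and that*

- **(A1)** $\min U_0'=-1$, $\ \|U_0'\|_2\le50$, $\ \|U_0^{(5)}\|_2\le M^{3/2}$, $\ \|u_0\|_\infty\le M/2$;
- **(A2)** $|U_0'-\overline U'|\le\varepsilon^{1/4}$ *for* $|X|\le2$;
- **(A3)** $-1+\varepsilon^{1/3}\le U_0'\le2$ *for* $|X|\ge2$.

*Then (1) has a unique maximal solution $u\in C([-\varepsilon,T_*);H^5)$. It extends continuously to $t=T_*$, and $u_x$ blows up at exactly one point $x_*$. The variables (2) are defined for all $t<T_*$, and $\nu=\lim_{s\to\infty}\partial_X^3U(0,s)$ exists and lies in $[5,7]$. Moreover:*

**(I)** $|T_*|\le C(\alpha,M)\,\varepsilon^2\le2\varepsilon^{7/4}$ *and* $|x_*|\le3M\varepsilon$.

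**(II)** $\|u(\cdot,t)\|_\infty\le M$ *for* $-\varepsilon\le t\le T_*$.

**(III)** $\dfrac1{3(T_*-t)}\le\|u_x(\cdot,t)\|_\infty\le\dfrac3{T_*-t}$ *for* $-\varepsilon\le t<T_*$.

**(IV)** *$u(\cdot,t)$ is bounded in $C^{1/3}(\mathbb R)$, uniformly for $-\varepsilon\le t\le T_*$. The function $u(\cdot,T_*)$ is $C^1$ off $x_*$, and as $x\to x_*$,*
$$u(x,T_*)-u(x_*,T_*)\sim-\Big(\frac6\nu\Big)^{1/3}(x-x_*)^{1/3},\qquad u_x(x,T_*)\sim-\frac13\Big(\frac6\nu\Big)^{1/3}|x-x_*|^{-2/3}.$$

**(V)** *$U(\cdot,s)\to\overline U_\nu$ locally uniformly as $s\to\infty$. More precisely, if $R(s)=o(e^{3s/2})$, then uniformly for $|X|\le R(s)$,*
$$U=(1+o(1))\,\overline U_\nu,\qquad \partial_XU=(1+o(1))\,\overline U_\nu'.$$

*The same conclusions hold for all data in an $H^5$-neighbourhood of $u_0$.*

This contains the theorem of [SW] and its corollary on open sets of data, once two slips in the printed statement are corrected. Each slip makes the literal statement false.

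- The far-field hypothesis is printed as $|U_0'|\le\varepsilon^{-1}$, while the proof in [SW] uses $|U_0'|\le\varepsilon$. Our (A3) is much weaker than the latter.
- The convergence (V) is printed in $L^\infty(\mathbb R)$, where the distance is always infinite. The proof in [SW] gives convergence at each fixed $X$. Our (V) is stronger than that.

Section 4 gives the details.

### What is new

The main contribution is the proof. The argument of [SW] closes seventeen coupled bootstrap inequalities, working in three spatial regions. It also needs a fifth-order energy estimate, a frequency splitting, pointwise kernel estimates, and a separate argument for (V).

The proof below has one elementary continuity argument, for the extreme slopes. After that it uses linear Gronwall inequalities, convexity and Taylor's formula. It estimates only three derivatives of the solution, and it uses the kernel only through two Lebesgue norms. The only PDE result quoted is local well-posedness.

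The proof also gives more: the exact constant in the cusp, the range $|X|=o(e^{3s/2})$ in (V), and a version for general kernels and profiles (Theorem 2).

The idea is as follows. Where a function $w$ is decreasing, regard $x$ as a function of $w$ and set
$$r=-\frac{\partial x}{\partial w}=-\frac1{w_x},\qquad p=\frac{\partial r}{\partial w}=-r^3w_{xx},\qquad q=q[w]=\frac{\partial^2r}{\partial w^2}=r^4w_{xxx}+3r^5w_{xx}^2. \tag{3}$$
The profile $\overline U_\nu$ has $q\equiv\nu$, and Burgers' equation conserves $q$ along characteristics. A source $F$ changes $q$ at a rate whose worst term is $r^4F_{xxx}$. Near the breaking point the factor $r^4$ is so small that a crude global bound on $F_{xxx}$ makes this rate integrable in time. No sharp or weighted estimate of higher derivatives is needed.

Inverting the solution is classical for Burgers' equation, as is the cubic profile; see [EF]. Neal, Shkoller and Vicol [NSV] read the cusp off the characteristic flow for the Euler equations. Step 1 below is the argument of [Se, CE]. Energy estimates driven by the minimal slope, as in Step 2, appear in $L^2$ form in [BNR].

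## 2. Burgers' equation with a small convolution source

Consider
$$w_t+ww_x=F:=k*w,\qquad w(\cdot,0)=w_0\in H^5(\mathbb R),\qquad k\in L^1(\mathbb R). \tag{4}$$
Convolution with $k$ is bounded on every $H^j$, so the standard local theory [K] applies. There is a unique maximal solution $w\in C([0,T);H^5)\cap C^1([0,T);H^4)$, and if $T<\infty$ then $\|w_x\|_\infty$ is unbounded on $[0,T)$. This criterion comes from the usual inequality $\frac d{dt}\|w\|_{H^5}\le C(\|w_x\|_\infty+\|k\|_1)\|w\|_{H^5}$. By Sobolev embedding, $w,\dots,w_{xxx}$ are $C^1$ in $(x,t)$.

In this section $\lambda,\xi,\kappa$ are defined as above, with $w$ in place of $u$.

**Theorem 2.** *Fix $B\ge1$ and $0<\sigma\le\frac12$, and let $\mu>0$ be small enough in terms of $B$ and $\sigma$. Suppose that $\|k\|_1\le\mu$ and $\|k\|_{1/(1-\sigma)}\le\mu$, and that for some compact interval $I$,*

- **(H1)** $\min w_0'=-1$ *and* $\|w_0'\|_{H^3}\le B$;
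- **(H2)** $w_0'\le-1/B$ *and* $q[w_0]\ge1/B$ *on* $I$;
- **(H3)** $w_0'\ge-1+\sqrt\mu$ *outside* $I$.

*Then the following hold, with constants in $O(\mu)$ depending only on $B$ and $\sigma$.*

**(a)** *$T=1+O(\mu)$, and for $t<T$,*
$$\lambda=(1+O(\mu))(T-t),\qquad 1\le\lambda\|w_x\|_\infty\le\|w_0'\|_\infty,\qquad \|w\|_\infty\le e^{\mu t}\|w_0\|_\infty.$$

**(b)** *$w$ extends continuously to $\mathbb R\times[0,T]$. The derivative $w_x$ is continuous there except at one point $(x_*,T)$, and is bounded outside each neighbourhood of that point. This point lies on the characteristic from some $a_*\in I$.*

**(c)** *For $t<T$, the slope $w_x(\cdot,t)$ has a unique minimum point $\xi(t)$, and $w_{xxx}>0$ there. The functions $\xi,\kappa,\lambda$ are $C^1$ on $[0,T)$ and extend continuously to $T$, with $\xi(T)=x_*$. The limit $\nu=\lim_{t\to T}\lambda^4w_{xxx}(\xi,t)$ exists, and $\nu=q[w_0](a_*)+O(\mu)>0$.*

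**(d)** *As $(x,t)\to(x_*,T)$ with $t\le T$,*
$$-\frac1{w_x}=\lambda+\Big(\frac\nu2+o(1)\Big)(w-\kappa)^2,\qquad \xi-x=\lambda(w-\kappa)+\Big(\frac\nu6+o(1)\Big)(w-\kappa)^3. \tag{5}$$
*Also, $w(\cdot,t)$ is bounded in $C^{1/3}(\mathbb R)$, uniformly for $0\le t\le T$.*

Any $w_0\in H^5$ whose slope attains its minimum $-1$ at a single point, with $w_0'''>0$ there, satisfies (H1)–(H3) for suitable $I,B$ and all small $\mu$.

**Proof.** In Steps 1–4, constants depend only on $B$ and $\sigma$. Let $D=\partial_t+w\partial_x$. Differentiating (4) gives
$$Dw_x=-w_x^2+F_x,\qquad Dw_{xx}=-3w_xw_{xx}+F_{xx},\qquad Dw_{xxx}=-4w_xw_{xxx}-3w_{xx}^2+F_{xxx}. \tag{6}$$

### Step 1. The slope

Let $m(t)=\max(-w_x)$ and $n(t)=\max w_x$. Both are attained and nonnegative, because $w$ and $w_x$ vanish at infinity. Both are locally Lipschitz in $t$.

Suppose that $m$ is differentiable at $t>0$ and is attained at $y$. The nonnegative function $m(\cdot)+w_x(y,\cdot)$ vanishes at $t$, and $w_{xx}(y,t)=0$. Hence $m'(t)=-Dw_x(y,t)$. The same reasoning applies to $n$. Since $|F_x|\le\mu(m+n)$, we get
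$$|m'-m^2|\le\mu(m+n),\qquad n'\le\mu(m+n)\qquad\text{a.e.}$$

Put $N=\|w_0'\|_\infty$, so that $1\le N\le C$. The inequality $\mu(m+n)<m^2/2$ holds at $t=0$. As long as it holds, $m'\ge m^2/2\ge n'$, and therefore
$$m\ge1,\qquad n\le m+N-1\le Nm.$$
These bounds give $\mu(m+n)\le2N\mu m\le m^2/4$. By continuity they hold on all of $[0,T)$.

Thus $m\le\|w_x\|_\infty\le Nm$ and $|m'-m^2|\le C\mu m$. So $\lambda=1/m$ decreases from $1$, with $\lambda'=-1+O(\mu)$. This forces $T<\infty$, and the continuation criterion gives $\lambda\to0$ as $t\to T$. Hence $\lambda=(1+O(\mu))(T-t)$ and $T=1+O(\mu)$.

Since $m\le m'/m+C\mu$ and $\lambda'\le-\frac12$, we also have, for $t_1\le t<T$ and $\theta>0$,
$$\exp\int_{t_1}^tm\le C\,\frac{m(t)}{m(t_1)},\qquad \int_{t_1}^T\lambda^{\theta-1}\le\frac2\theta\,\lambda(t_1)^\theta. \tag{7}$$
Finally, $|Dw|\le\mu\|w\|_\infty$ gives $\|w\|_\infty\le e^{\mu t}\|w_0\|_\infty$. This proves (a), and shows that $F$ is bounded.

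### Step 2. A crude bound on the source

By (6), for $j=1,2,3$ the function $f=\partial_x^jw$ solves $Df+c_jw_xf=k*f-g_j$, where
$$(c_1,c_2,c_3)=(1,3,4),\qquad (g_1,g_2,g_3)=(0,0,3w_{xx}^2).$$
Let $2\le\ell<\infty$. Multiply by $|f|^{\ell-2}f$, integrate by parts, and use $-w_x\le m$:
$$\frac d{dt}\|f\|_\ell\le\big((c_j-\tfrac1\ell)m+\mu\big)\|f\|_\ell+\|g_j\|_\ell.$$
The initial norms are at most $C$ by (H1). Gronwall's inequality and (7) give
$$\|w_x\|_\ell\le Cm^{1-1/\ell},\qquad \|w_{xx}\|_\ell\le Cm^{3-1/\ell}.$$
Hence $\|g_3\|_\ell=3\|w_{xx}\|_{2\ell}^2\le Cm^{6-1/\ell}$. Since $m^2\le2m'$, it follows that
$$\|w_{xxx}\|_\ell\le Cm^{4-1/\ell}\Big(1+\int_0^tm^2\Big)\le Cm^{5-1/\ell}.$$
Take $\ell=1/\sigma$ and apply Hölder's inequality to $k*\partial_x^jw$. We obtain
$$|F_x|\le C\mu\lambda^{\sigma-1},\qquad |F_{xx}|\le C\mu\lambda^{\sigma-3},\qquad |F_{xxx}|\le C\mu\lambda^{\sigma-5}. \tag{8}$$

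### Step 3. Characteristics

Let $\eta(a,t)$ solve $\eta_t=w(\eta,t)$ with $\eta(a,0)=a$. We call $a$ the label of the point $\eta(a,t)$. Put $v(a,t)=w(\eta(a,t),t)$ and $J=\eta_a$, which is positive for $t<T$. Then
$$J_t=v_a=w_xJ,\qquad J_{tt}=F_xJ,\qquad J(a,0)=1,\qquad J_t(a,0)=w_0'(a).$$
By (7) and (8), $\int_0^T\|F_x\|_\infty\,dt\le C\mu$. Gronwall's inequality gives $|J|+|J_t|\le C$, and so
$$|J_{tt}|\le C\mu\lambda^{\sigma-1},\qquad J_t=w_0'+O(\mu),\qquad J=1+tw_0'+O(\mu). \tag{9}$$
In particular $\eta,v,J,J_t$ converge uniformly in $a$ as $t\to T$. We extend them to $t=T$, where $\eta_a=J$ and $v_a=J_t$ still hold.

*Labels outside the interior of $I$.* By (H3), (9) and $t+\lambda=1+O(\mu)$,
$$J\ge\tfrac12\sqrt\mu,\qquad J+\lambda J_t=1+w_0'+O(\mu)>0.$$
So on these characteristics $w_x=J_t/J$ is bounded and exceeds $-1/\lambda$. Every minimum point of $w_x(\cdot,t)$ therefore has its label in the interior of $I$.

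*Labels in $I$.* By (H1), (H2) and (9), we have $\frac1{2B}\le-J_t\le2$. Define
$$\rho(a)=J(a,T)\in[0,1].$$
Then $\rho\le J\le\rho+3\lambda$. So $r=-1/w_x=-J/J_t$, viewed as a function of $(a,t)$, satisfies
$$\tfrac12\rho(a)\le r(a,t)\le2B\big(\rho(a)+3\lambda(t)\big). \tag{10}$$
At a minimum point of $w_x(\cdot,t)$ we have $r=\lambda$, so its label satisfies $\rho\le2\lambda(t)$. Letting $t\to T$ shows that the continuous function $\rho$ has a zero $a_*\in I$.

### Step 4. The quantity $q$ is almost conserved

On $I$ the function $v(\cdot,t)$ is strictly decreasing, so it can serve as the spatial coordinate. The derivative with respect to it is $\partial=-r\partial_x$. As in (3), $p=\partial r$ and $q=\partial^2r$.

The first equation in (6) gives $Dr=-1+r^2F_x$. Together with $D\partial_x=\partial_xD-w_x\partial_x$, this yields the commutation rule $D\partial=\partial D+rF_x\,\partial$. Applying the rule twice gives
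$$\begin{aligned}Dp&=3rpF_x-r^3F_{xx},\\ Dq&=(4rq+3p^2)F_x-6r^2pF_{xx}+r^4F_{xxx}.\end{aligned} \tag{11}$$

Let $\gamma=1-\sigma/8$, and define the steep region
$$\Omega=\{(a,t)\in I\times[0,T):\ \rho(a)\le24B\,\lambda(t)^\gamma\}.$$
It contains $\{a_*\}\times[0,T)$. Since $\lambda$ decreases, $(a,t)\in\Omega$ implies $\{a\}\times[0,t]\subset\Omega$.

On $\Omega$ we have $r\le C\lambda^\gamma\le C$ by (10). So (8) gives
$$|F_x|+r^2|F_{xx}|+r^4|F_{xxx}|\le C\omega,\qquad\text{where }\ \omega=\mu\lambda^{\sigma/2-1}.$$
By (11),
$$|Dp|\le C\omega\,(|p|+1),\qquad |Dq|\le C\omega\,(|q|+p^2+1)\qquad\text{on }\Omega.$$
At $t=0$ we have $|p|+|q|\le C$ by (H1) and (H2), and $\int_0^T\omega\le C\mu$ by (7). Gronwall's inequality bounds first $p$ and then $q$ on $\Omega$. Hence $|Dq|\le C\omega$, and
$$|q(a,t)-q(a,t_1)|\le C\mu\,\lambda(t_1)^{\sigma/2}\qquad\text{for }(a,t)\in\Omega,\ \ 0\le t_1\le t. \tag{12}$$

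It follows that $\nu:=\lim_{t\to T}q(a_*,t)$ exists and equals $q[w_0](a_*)+O(\mu)$. Moreover,
$$q\ge\frac1{2B}\ \text{ on }\Omega,\qquad q(a,t)\to\nu\ \text{ as }(a,t)\to(a_*,T)\text{ within }\Omega. \tag{13}$$
The first assertion follows from (H2) and (12) with $t_1=0$. For the second, (12) gives
$$|q(a,t)-\nu|\le|q(a,t_1)-q(a_*,t_1)|+C\mu\lambda(t_1)^{\sigma/2}.$$
Let $(a,t)\to(a_*,T)$ with $t_1$ fixed, and then let $t_1\to T$.

### Step 5. There is one steepest point and one breaking point

By (13), $r$ is a strictly convex function of $v$ on any segment $[a_1,a_2]\times\{t\}$ contained in $\Omega$.

**Claim.** *If $t<T$ and $a_1<a_2$ in $I$ satisfy $\rho(a_1),\rho(a_2)\le2\lambda(t)^\gamma$, then $[a_1,a_2]\times\{t\}\subset\Omega$.*

Suppose not. Since $\rho\le1=\lambda(0)$, there is $t_1<t$ with $\max_{[a_1,a_2]}\rho=24B\lambda(t_1)^\gamma$. At time $t_1$ the segment lies in $\Omega$, so $r(\cdot,t_1)$ is largest at an endpoint. Now (10) gives
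$$12B\lambda(t_1)^\gamma\le\max_{[a_1,a_2]}r(\cdot,t_1)\le2B\big(2\lambda(t)^\gamma+3\lambda(t_1)\big)\le10B\lambda(t_1)^\gamma.$$
This contradiction proves the claim.

*The breaking point.* Suppose that $\rho$ had two zeros $a_1<a_2$. The claim would apply for every $t<T$. By convexity and (10), we would have $0<r\le6B\lambda(t)$ and $\partial^2r\ge1/(2B)$ on a $v$-interval of length at least $(a_2-a_1)/(2B)$. This is impossible as $\lambda(t)\to0$. So $a_*$ is the only zero of $\rho$.

Thus $J>0$ on $\mathbb R\times[0,T]$ except at $(a_*,T)$. Since $\eta-a$ is bounded, $(a,t)\mapsto(\eta(a,t),t)$ is a homeomorphism of this strip. Put $x_*=\eta(a_*,T)$. Then (b) follows from $w_x=J_t/J$ and the bounds of Step 3.

*The steepest point.* The labels of minimum points of $w_x(\cdot,t)$ satisfy $\rho\le2\lambda$, and they minimize $r$. By the claim and strict convexity there is only one such label, $b(t)$. Since $\rho(b(t))\to0$, we have $b(t)\to a_*=:b(T)$. Hence $\xi(t)\to x_*$ and $\kappa(t)\to w(x_*,T)$.

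At $\xi(t)$ we have $w_{xx}=0$. So (3) gives $\lambda^4w_{xxx}(\xi,t)=q(b(t),t)$, which is positive and tends to $\nu$ by (13). Uniqueness and compactness make $\xi$ continuous, and the implicit function theorem makes it $C^1$ on $[0,T)$. Then $\kappa$ and $\lambda$ are $C^1$ too. This proves (c).

Differentiating $w_{xx}(\xi(t),t)=0$ and using (6) gives $(\xi'-\kappa)w_{xxx}+F_{xx}=0$. Therefore
$$\kappa'=F+(\xi'-\kappa)w_x=F+\lambda^3F_{xx}/q.$$
By (8) and (13), $\kappa$ is Lipschitz on $[0,T]$.

### Step 6. Taylor's formula

Constants may now depend on the solution. In terms of labels, the first formula in (5) reads
$$r-\lambda=\Big(\frac\nu2+o(1)\Big)(v-\kappa)^2\qquad\text{as }(a,t)\to(a_*,T). \tag{14}$$
Let $(a,t)\ne(a_*,T)$.

*Case 1: $\rho(a)\le\lambda(t)^\gamma$.* Then $t<T$, and by the claim the segment from $b(t)$ to $a$ lies in $\Omega$ at time $t$. At $b(t)$ we have $v=\kappa$, $r=\lambda$ and $\partial r=0$. Taylor's formula in the variable $v$ gives
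$$r-\lambda=\tfrac12\,q(a',t)\,(v-\kappa)^2$$
for some $a'$ between $b(t)$ and $a$. Now (13) gives (14).

*Case 2: $\rho(a)>\lambda(t)^\gamma$.* Choose $t_1<t$ with $\lambda(t_1)^\gamma=\rho(a)$, and put $\delta=\lambda(t_1)$. As $a\to a_*$ we have $\delta\to0$ and $t_1\to T$. So Case 1 gives (14) at $(a,t_1)$. Since $\gamma<1$, we have $\delta=o(\delta^\gamma)$. By (10) and (14), at $(a,t_1)$ we therefore have
$$J\ge\delta^\gamma,\qquad r-\lambda\ge c\,\delta^\gamma,\qquad |v-\kappa|\ge c\,\delta^{\gamma/2}$$
for some $c>0$.

Between the times $t_1$ and $t$, the Lipschitz functions $J(a,\cdot)$, $v(a,\cdot)$, $\kappa$ and $\lambda$ change by $O(\delta)$. By (7) and (9), $J_t$ changes by $O(\delta^\sigma)$, while $|J_t|\ge1/(2B)$. So each of $r=-J/J_t$, $\ r-\lambda$ and $v-\kappa$ changes by a factor $1+o(1)$. Thus (14) holds at $(a,t)$ as well.

Since $\eta_a=-r\,v_a$ for all $t\le T$, we have $\xi-x=\int_\kappa^wr\,dv$. Integrating (14) gives the second formula in (5).

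Finally, (14) gives $r\ge\frac\nu4(w-\kappa)^2$ in a small rectangle around $(x_*,T)$. For two points $(x,t)$ and $(y,t)$ in this rectangle,
$$|x-y|=\Big|\int_{w(y,t)}^{w(x,t)}r\,dv\Big|\ge\frac\nu{48}\,|w(x,t)-w(y,t)|^3.$$
Outside the rectangle $w_x$ is bounded, and $w$ is bounded everywhere. This gives the uniform $C^{1/3}(\mathbb R)$ bound and completes the proof of (d). ∎

## 3. Proof of Theorem 1

**The kernel.** Let $\beta=(1-\alpha)/2$, and let $h_z(x)=(4\pi z)^{-1/2}e^{-x^2/4z}$ be the heat kernel. The identity
$$(1+\zeta^2)^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-z}z^{\beta-1}e^{-z\zeta^2}\,dz$$
shows that $K_\alpha u_x=G*u$, where
$$G=\frac1{\Gamma(\beta)}\int_0^\infty e^{-z}z^{\beta-1}h_z'\,dz.$$
Since $\|h_z'\|_\ell=C_\ell\,z^{-1+1/(2\ell)}$, the integral converges in $L^\ell$ whenever $1/\ell>1+\alpha$. Hence $G\in L^1\cap L^{1/(1-\sigma)}$ for $\sigma=\frac12\min(1,|\alpha|)$.

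**Rescaling.** The function
$$w(x,t)=\varepsilon^{-1/2}u(\varepsilon^{3/2}x,\,-\varepsilon+\varepsilon t)$$
solves (4) with $w_0'=U_0'$ and $k(x)=\varepsilon^{5/2}G(\varepsilon^{3/2}x)$. We have $\|k\|_\ell\le\varepsilon\|G\|_\ell$ for $\ell\ge1$, so we may take $\mu=C(\alpha)\varepsilon$.

**The hypotheses.** Take $I=[-2,2]$. By (A1) and interpolation, $\|U_0'\|_{H^4}\le C(M)$. Thus $U_0'-\overline U'$ is bounded in $C^3(I)$. By (A2) and interpolation, it is $O(\varepsilon^{1/12})$ in $C^2(I)$.

We have $\overline U'=-1/(1+3\overline U^2)$ and $\overline U(\pm2)=\mp1$, so $\overline U'\le-\frac14$ on $I$. Also $q[\overline U]\equiv6$. For small $\varepsilon$ it follows that
$$w_0'\le-\tfrac15,\qquad q[w_0]=6+O(\varepsilon^{1/12})\qquad\text{on }I.$$
So (H1) and (H2) hold with $B=B(M)$. Hypothesis (H3) follows from (A3), because $\varepsilon^{1/3}\ge2\sqrt\mu$. Theorem 2 therefore applies, and $\nu\in[5,7]$.

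**The conclusions.** The formulas (5) and the quantity $\lambda^4u_{xxx}(\xi,t)=\partial_X^3U(0,s)$ are invariant under the rescaling. So (b), (c) and (d) carry over to $u$, with the same $\nu$.

By (a), $\|u\|_\infty\le e^{\mu T}M/2\le M$, which is (II). Also $T_*=\varepsilon(T-1)=O(\varepsilon^2)$. The breaking characteristic starts in $|x|\le2\varepsilon^{3/2}$ and has speed at most $M$, so
$$|x_*|\le2\varepsilon^{3/2}+M(T_*+\varepsilon)\le3M\varepsilon.$$
This proves (I).

Since $\|U_0'\|_\infty\le2$, part (a) gives $1\le\lambda\|u_x\|_\infty\le2$ with $\lambda=(1+O(\varepsilon))(T_*-t)$. This proves (III).

Part (IV) follows from (b) and (d), on setting $t=T_*$ and $\lambda=0$ in (5).

For (V), let $|X|\le R(s)=o(e^{3s/2})$. Then $|x-\xi|\le\lambda^{3/2}R(s)\to0$, so (5) applies uniformly. In the variables (2) it reads
$$-\frac1{\partial_XU}=1+\Big(\frac\nu2+o(1)\Big)U^2,\qquad -X=U+\Big(\frac\nu6+o(1)\Big)U^3.$$
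Put $P(z)=z+\frac\nu6z^3$. The second formula says that $P(\overline U_\nu)=(1+o(1))P(U)$. Since $P(z)/z$ increases with $|z|$, for $X\neq0$ the ratio $\overline U_\nu/U$ lies between $1$ and $P(\overline U_\nu)/P(U)$. Hence $U=(1+o(1))\overline U_\nu$. The first formula then gives $\partial_XU=(1+o(1))\overline U_\nu'$.

**Nearby data.** Let $\tilde u_0$ be close to $u_0$ in $H^5$, and let $\tilde u$ be its solution. Then $\tilde\varepsilon=-1/\min\tilde u_0'$ is close to $\varepsilon$, and we may assume $|\tilde\varepsilon-\varepsilon|\le\varepsilon^2$. Use the rescaling
$$w(x,t)=\tilde\varepsilon^{-1/2}\tilde u(\tilde\varepsilon^{3/2}x,\,-\varepsilon+\tilde\varepsilon t),$$
for which again $\min w_0'=-1$. The other conditions in (H1)–(H3) persist after doubling $B$ and $\mu$. The numerical bounds in (I)–(III) were obtained with room to spare. So the same proof applies. ∎

## 4. Comparison with the statement printed in [SW]

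Nothing in this section is used in the proofs above.

**The variables agree.** In [SW] the parameters $\xi,\tau,\kappa$ start from $0,0,\kappa_0$. They are fixed by the constraints
$$U(0,s)=0,\qquad \partial_XU(0,s)=-1,\qquad \partial_X^2U(0,s)=0.$$
Our $\xi$, $\tau=t+\lambda$ and $\kappa$ satisfy these constraints. They have the same initial values, since the data of [SW] satisfy $U_0(0)=0$ and $U_0'(0)=-1$. Because $u_{xxx}(\xi(t),t)\ne0$, no other continuous curve of zeros of $u_{xx}$ starts at $0$. So the two sets of variables coincide.

**The hypotheses.** The assumptions of [SW, §2.6] imply (A1). They also imply $|U_0'-\overline U'|\le\varepsilon^{1/4}$ for $|X|\le\frac12\varepsilon^{-3/2}$. This gives (A2). It also gives (A3) in that range, since $-\frac14\le\overline U'<0$ for $|X|\ge2$.

For $|X|\ge\frac12\varepsilon^{-3/2}$ the printed assumption is $|U_0'|\le\varepsilon^{-1}$. The exponent is a misprint: the bootstrap bound $|\partial_XU|\le2e^{-s}$ of [SW, §3.1] already requires $|U_0'|\le2\varepsilon$ at the initial time. Any bound $|U_0'|\le C\varepsilon$ in this region implies (A3) there, and so does $|U_0'|\le\frac12$. We do not need the remaining assumptions of [SW], such as compact support or the pointwise bounds on higher derivatives.

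**Admissible data exist.** Take $\chi\in C_c^\infty(-\frac23,\frac23)$ equal to $1$ on $[-\frac12,\frac12]$. Put $\kappa_0=0$ and $U_0(X)=\chi(\varepsilon^{3/2}X)\overline U(X)$. In the far field $|U_0^{(j)}|\le C_j|X|^{1/3-j}$, and $\|\overline U'\|_2^2=\pi/\sqrt3$. So for large $M$ and small $\varepsilon$, this datum satisfies (A1)–(A3) and all the printed assumptions.

**The misprint must be corrected.** Fix $\phi\in C_c^\infty(\mathbb R)$ with $\phi'\ge-\frac12$, $\max\phi'=4$ and $\|\phi'\|_2\le1$. Add $\phi(X-\frac34\varepsilon^{-3/2})$ to the datum above. For large $M$ and small $\varepsilon$ the printed assumptions still hold, and $\|u_0'\|_\infty=4/\varepsilon$. Step 1 uses only (H1) among the conditions on the data, and it gives $T_*+\varepsilon=\varepsilon(1+O(\varepsilon))$. So the upper bound in (III) fails at $t=-\varepsilon$.

**The norm in (V).** For each $s$ the function $U(\cdot,s)$ is bounded, by (II), whereas $|\overline U_\nu(X)|$ grows like $|X|^{1/3}$. Thus $\|U(\cdot,s)-\overline U_\nu\|_{L^\infty(\mathbb R)}=\infty$ for every $s$. What is proved in [SW, §7.2] is convergence at each fixed $X$, and this is contained in Theorem 1(V).

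## References

[BNR] E. Botelho, K. T. Nguyen, M. Roy, *Wave breaking for perturbed Burgers equations*, arXiv:2605.17134.

[BSV] T. Buckmaster, S. Shkoller, V. Vicol, *Formation of shocks for 2D isentropic compressible Euler*, Comm. Pure Appl. Math. 75 (2022).

[CE] A. Constantin, J. Escher, *Wave breaking for nonlinear nonlocal shallow water equations*, Acta Math. 181 (1998).

[EF] J. Eggers, M. A. Fontelos, *The role of self-similarity in singularities of partial differential equations*, Nonlinearity 22 (2009).

[K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975.

[KKS] Y. Kim, B. Kwon, W. Shim, *Self-similar cusp formation in a large class of nonlocal transport equations*, arXiv:2611.15174.

[NSV] I. Neal, S. Shkoller, V. Vicol, *A characteristics approach to shock formation in 2D Euler with azimuthal symmetry and entropy*, arXiv:2302.01289.

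[OP] S.-J. Oh, F. Pasqualotto, *Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation*, arXiv:2107.07172.

[Se] R. L. Seliger, *A note on the breaking of waves*, Proc. Roy. Soc. London A 303 (1968).

[SSWZ] J.-C. Saut, S. Sun, Y. Wang, Y. Zhang, *Wave breaking for the generalized Fornberg–Whitham equation*, SIAM J. Math. Anal. 56 (2024).

[SW] J.-C. Saut, Y. Wang, *Refined wave breaking for the generalized Fornberg–Whitham equation*, arXiv:2602.22924.

[Y] R. Yang, *Shock formation for the Burgers–Hilbert equation*, arXiv:2006.05568.
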